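\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\pagestyle{plain}
\title{Electrostatic Skeletons in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An electrostatic skeleton of a body in $\R^d$ is a positive measure in the body which generates the equilibrium potential outside it, and whose support has empty interior and connected complement. We prove that a polyhedron of any dimension has a skeleton if and only if it is convex. For $d\ge3$ the skeleton can be taken piecewise analytic outside a set of arbitrarily small volume and charge. The definition allows supports of positive volume, and we show that for this reason uniqueness fails for every convex polytope when $d\ge3$. We also prove existence and uniqueness with support of volume zero for all nearly flat and all nearly round convex polytopes, hence for an affine image of every convex polytope.
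\end{abstract}
\maketitle

\section{Introduction and Results}
\subsection{Introduction}
By a \textit{body} we mean the closure $K$ of a bounded Lipschitz domain $\Omega\subseteq\R^d$, $d\ge2$, such that $\R^d\setminus K$ is connected. A \textit{polyhedron} is a body that is a finite union of convex polytopes. We write the potential of a measure $\mu$ as
\[
P^\mu(x)=\int k(|x-\zeta|^2)\,d\mu(\zeta),\qquad
k(s)=\begin{cases}\frac12\log s,&d=2,\\ -s^{1-d/2},&d\ge3.\end{cases}
\]
Let $\mu_E$ be the equilibrium probability measure of $K$. We use the definition of Eremenko, Lundberg and Ramachandran \cite{ELR,LR}; see also \cite{SS}.

\begin{quote}
\textbf{Definition.} A positive measure $\mu$ on $K$ is an \textit{electrostatic skeleton} of $K$ if $P^\mu=P^{\mu_E}$ outside $K$, and $\supp\mu$ has empty interior and connected complement.
\end{quote}

We call a skeleton \textit{thin} if, in addition, its support has Lebesgue measure zero. This further requirement is one of Gustafsson's axioms for mother bodies \cite{G}. It is not part of the definition above, and the difference matters throughout this paper.

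The subject began with Saff's question whether convex polygons have skeletons. Lundberg and Totik \cite{LT} treated regular polygons. Huang \cite{H} treated symmetric convex quadrilaterals, and his main theorem gives a skeleton for each convex polygon satisfying a ``strict descent'' condition. In higher dimensions, skeletons of simplices were constructed in \cite{ELR,LR}, where the same construction is proposed for general convex polytopes. Non-convex polygons have no skeleton \cite{ELR,SS}. Here we settle the existence question for polyhedra in all dimensions.

\subsection{Geometric Results}
Our first result gives thin skeletons with no assumption on symmetry or on the number of facets.

\begin{theorem}\label{thm:thin}
For each $d\ge2$ there is $\varepsilon_d>0$ such that a convex polytope $K\subseteq\R^d$ has exactly one thin skeleton in each of the following cases:
\begin{enumerate}[(a)]
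\item for some unit vector $\nu$, every unit facet normal is within $\varepsilon_d$ of $\nu$ or $-\nu$;
\item $K$ lies between two concentric balls whose radii have ratio $1+\varepsilon_d$.
\end{enumerate}
In particular, every convex polytope is affinely equivalent to one with a unique thin skeleton.
\end{theorem}

Our second result applies to all convex polytopes, and also to bodies such as circular cylinders, circular cones and half-balls.

\begin{theorem}\label{thm:flat}
Let $d\ge3$. A convex body in $\R^d$ with at least one $(d-1)$-dimensional face has uncountably many electrostatic skeletons.
\end{theorem}

Thus for $d\ge3$ the uniqueness asserted for simplices in \cite{ELR,LR} must be restricted to thin skeletons. The proof of \cite[Proposition~1]{ELR} identifies the potential off the support, and then uses this identification at every point. Lemma~\ref{lem:rigid} justifies that step for thin skeletons.

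\subsection{Structural Results}\label{notation}
Let $g=P^{\mu_E}+c_K$ be the Green's function of $K$. It is continuous on $\R^d$, zero on $K$, and positive and harmonic outside $K$. Suppose $K$ is a convex polytope with facets $F_1,\dots,F_n$. Let $H_i$ be the hyperplane containing $F_i$, $\nu_i$ its outer unit normal, $\Pi_i$ its open side containing $\Omega$, and $\sigma_i$ the reflection in $H_i$. Following \cite{ELR,LR}, set
\[
u_i=-g\circ\sigma_i,\qquad
w=\begin{cases}\max(u_1,\dots,u_n)&\text{on }K,\\ g&\text{outside }K.\end{cases}
\]
The function $w$ is subharmonic; let $\mu_w$ be its Riesz measure. An index $i$ is \textit{active} at $x\in\Omega$ if $u_i(x)=w(x)$. Let $\Sigma\subseteq\Omega$ be the set of points with at least two active indices.

In the plane, Huang's \textit{strict descent condition} says that for $i\ne j$, the gradients $\nabla u_i$ and $\nabla u_j$ have negative inner product at any point of $\overline{\Pi_i\cap\Pi_j}$ where $u_i=u_j$ and the gradients are parallel. Under this condition he constructs a skeleton supported on a tree of at most $2n-3$ analytic curves and equivalent to $\mathcal H^1$ there \cite[Main Result]{H}. We remove both the condition and the restriction to the plane.

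\begin{theorem}[Main Result]\label{thm:main}
For every $d\ge2$, a polyhedron in $\R^d$ admits an electrostatic skeleton if and only if it is convex.

Moreover, let $K$ be a convex polytope with $n$ facets, $d\ge3$ and $\varepsilon>0$. There are a skeleton $\mu$ and a union $T\subseteq\Omega$ of at most countably many closed cylinders such that
\[
\operatorname{vol}(T)<\varepsilon,\qquad\mu(T)<\varepsilon,\qquad\mu=\mu_w\ \text{ outside }T.
\]
The measure $\mu_w$ is equivalent to $\mathcal H^{d-1}|_\Sigma$, and $\Sigma$ lies in the union of at most $\binom n2$ nonsingular analytic hypersurfaces of $\Omega$.
\end{theorem}

The measure $\mu_w$ always has the right exterior potential, but $\Sigma$ might cut off regions from the exterior. We reconnect each such region through a narrow tube, in which we rearrange the charge without changing the potential outside the tube. This is possible because line segments are polar when $d\ge3$.

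When tubes are used, the resulting skeleton is not thin. We do not claim that every convex polytope has a thin skeleton. In particular we do not settle, even in $\R^3$, the conjecture of \cite[Remark~3]{ELR} that $\supp\mu_w$ never separates. We prove that conjecture for the polytopes in Theorem~\ref{thm:thin}.

\section{Preliminary}
\subsection{Potentials and Green's Function}
Our reference for potential theory is \cite{AG}. We use three standard facts about polar sets. Countable unions of submanifolds of dimension at most $d-2$ are polar. The Riesz measure of a locally bounded subharmonic function vanishes on polar sets. Closed polar sets are removable for subharmonic functions that are locally bounded near them.

An \textit{extension} is a subharmonic function $v$ on $\R^d$ equal to $g$ outside $K$. Its Riesz measure $\mu_v$ has mass one, since $v$ and $g$ have the same flux through large spheres. Hence $v=P^{\mu_v}+c_K$ by Liouville's theorem. Any set containing a dense connected set is dense and connected. So skeletons correspond exactly to the extensions that are harmonic on some dense connected open subset of $\R^d$.

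\begin{lemma}\label{lem:ext}
Every extension $v$ vanishes on $\partial K$. If $\mu_v$ is a skeleton, then $v<0$ in $\Omega$.
\end{lemma}
\begin{proof}
Let $b\in\partial K$. Upper semicontinuity gives $v(b)\ge0$. The exterior occupies at least a fixed fraction of each small ball about $b$, and $v=g\to0$ there. So $v(b)>0$ would violate the mean value inequality. By the maximum principle, $v<0$ or $v\equiv0$ in $\Omega$. For a skeleton, the latter would force $v=0$ on the whole connected set $\R^d\setminus\supp\mu_v$, which is false.
\end{proof}

For the rest of this section $K$ is convex. If $z$ and $K$ lie in the same closed half-space and $\sigma$ is the reflection in its boundary, then comparing distances gives
\begin{equation}\label{eq:refl}
g(z)\le g(\sigma z),\qquad\text{strictly if }\sigma z\ne z.
\end{equation}
Let $\nu$ be an outer unit normal at $y\in\partial K$, and let $L,R>0$. Apply \eqref{eq:refl} with the hyperplane $(z-y)\cdot\nu=(R+1)L$, and then Harnack's inequality in the half-space $(z-y)\cdot\nu>0$. We obtain
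\begin{equation}\label{eq:harnack}
\sup_{B(y,RL)}g\le C(d,R)\,g(y+L\nu).
\end{equation}

Now let $K$ be a convex polytope. The function $u_i$ is negative and harmonic in $\Pi_i$, and its zero set in $K$ is $F_i$. Thus $w$ is continuous, and subharmonic off $\partial K$. The function equal to $u_i$ in $\Pi_i$ and to $g$ on the other side of $H_i$ is odd about $H_i$ and at most $w$. This gives the mean value inequality at points of $F_i$, so $w$ is an extension. By Schwarz reflection, $w$ is harmonic near the relative interior of each facet.

The components of $\Omega\setminus\Sigma$ are called \textit{cells}. Each has one active index. The \textit{root cell} $D_i$ is the cell that contains a small half-ball at every relative interior point of $F_i$. The remaining cells, if any, are \textit{islands}.

\subsection{Geometry of the zero sets}
Part (b) below is an inner ball property, similar in spirit to the one in \cite{GS} for the obstacle problem.

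\begin{lemma}\label{lem:ray}
Let $x\in\Pi_i$ and $p=\sigma_ix$. There is a unique $\tau=\tau_i(x)>0$ such that $y=y_i(x):=x+\tau\nabla u_i(x)$ lies on $H_i$. Furthermore:
\begin{enumerate}[(a)]
\item $I+\tau D^2u_i(x)$ is positive definite;
\item $g(z)<g(p)$ whenever $|z-y|\le|x-y|$ and $z\ne p$;
\item if $j\ne i$, $x\in\Pi_j$ and $u_i(x)\ge u_j(x)$, then $y\in\Pi_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ and $m$ be the mass and the barycenter of $2k'(|p-\zeta|^2)\,d\mu_E(\zeta)$. Then $\nabla g(p)=A(p-m)$, and $m\in\Omega$ because $\supp\mu_E=\partial K$. The open segment from $p$ to $m$ crosses $H_i$ at a point $y=p-\tau\nabla g(p)$ with $0<\tau<1/A$. If $R$ is the linear part of $\sigma_i$, then
\[
\nabla u_i(x)=-R\nabla g(p),\qquad D^2u_i(x)=-R\,D^2g(p)\,R.
\]
Hence $y=\sigma_iy=x+\tau\nabla u_i(x)$. Since $k$ is concave, for $z\ne p$ we have
\[
g(z)-g(p)\le\nabla g(p)\cdot(z-p)+\frac A2|z-p|^2<\frac{|z-y|^2-|p-y|^2}{2\tau}.
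\]
The first inequality gives $D^2g(p)\le AI$, which proves (a). The second proves (b), because $|p-y|=|x-y|$. In (c) we have $\sigma_jx\ne p$ and $g(\sigma_jx)\ge g(p)$. So $|\sigma_jx-y|>|x-y|$ by (b), which means $y\in\Pi_j$.
\end{proof}

\begin{corollary}[Strict descent]\label{cor:sd}
If $i\ne j$, $x\in\Pi_i\cap\Pi_j$ and $u_i(x)=u_j(x)$, then $\nabla u_i(x)$ and $\nabla u_j(x)$ are nonzero and do not point in the same direction.
\end{corollary}
\begin{proof}
Otherwise, by Lemma~\ref{lem:ray}(c), a single ray from $x$ would meet each of $H_i,H_j$ strictly before the other.
\end{proof}

In particular, each $S_{i,j}=\{x\in\Omega:u_i(x)=u_j(x)\}$ is a nonsingular analytic hypersurface. Let $Z$ be the set of points lying on two of these hypersurfaces whose germs there are different. It is closed in $\Omega$ and is covered by countably many submanifolds of dimension at most $d-2$. Let $Y$ be the union of the $(d-2)$-dimensional faces of $K$.

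\begin{lemma}\label{lem:walls}
Near each point of $\Sigma\setminus Z$, the set $\Sigma$ coincides with one of the $S_{i,j}$. The measure $\mu_w$ is equivalent to $\mathcal H^{d-1}|_\Sigma$.
\end{lemma}
\begin{proof}
Near such a point, all equalities between the $u_i$ occur on one hypersurface. The active functions agree on it, and their differences change sign across it. So locally $w=\max(u_i,u_j)$ for some $i\ne j$, and $\Sigma=S_{i,j}$. The density of $\mu_w$ there is a constant times $|\nabla u_i-\nabla u_j|>0$. Finally, $w$ is harmonic off $\Sigma\cup Y$, and the polar set $Y\cup Z$ is null for both measures.
\end{proof}

\section{Electrostatic Skeleton for Flat and Round Polytopes}
Throughout this section $K$ is a convex polytope.

\subsection{Thin skeletons}
The next lemma is \cite[Proposition~1]{ELR}, with the hypothesis of thinness added.

\begin{lemma}\label{lem:rigid}
If $\mu_v$ is a thin skeleton, then $v$ is continuous in $\Omega$ and $v(x)\in\{u_1(x),\dots,u_n(x)\}$ for all $x\in\Omega$. If there are no islands, then $\mu_w$ is the unique thin skeleton.
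\end{lemma}
\begin{proof}
Let $S=\supp\mu_v$, and let $D$ be a component of $\Omega\setminus S$. Since $\R^d\setminus S$ is connected, $D$ has a boundary point in $\partial K\setminus S$. A small ball about this point misses $S$, meets $\Omega$ only in $D$, and contains a relative interior point of some $F_i$. So $v=u_i$ in $D$ by unique continuation.

Subharmonic functions belong to $W^{1,1}_{\rm loc}$. As $S$ is null, $\nabla v$ is locally essentially bounded in $\Omega$. Since $v$ is everywhere the limit of its ball averages, it is locally Lipschitz in $\Omega$. The first claim follows by density.

The set $\{v=u_i\}\cap D_i$ is therefore open and closed in $D_i$. If it were empty, we would have $v\le\max_{j\ne i}u_j\le-c<0$ in a half-ball at a relative interior point $b$ of $F_i$. As $v(b)=0$, this contradicts the mean value inequality. So $v=w$ on every root cell. If there are no islands, the root cells are dense in $\Omega$ and $v=w$. In that case the exterior, the relative interiors of the facets and the root cells form a dense connected open set on which $w$ is harmonic, so $\mu_w$ is a thin skeleton.
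\end{proof}

\subsection{A criterion for the absence of islands}
By Lemma~\ref{lem:ray}(a), the vector field
\[
e_i=(I+\tau_iD^2u_i)^{-1}\nabla u_i
\]
is smooth in $\Omega$. The following criterion is an analogue of the entropy condition for shock waves.

\begin{lemma}\label{lem:crit}
Suppose that $e_i\cdot(\nabla u_i-\nabla u_j)>0$ at each point where two distinct indices $i,j$ are active. Then there are no islands.
\end{lemma}
\begin{proof}
The derivative of $y_i=x+\tau_i\nabla u_i$ along $e_i$ is $(1+\partial_{e_i}\tau_i)\nabla u_i$. It must be parallel to $H_i$, whereas $\nabla u_i$ is not. So along an integral curve $x(s)$ of $e_i$, the point $y=y_i$ is constant and $\tau_i$ decreases at unit rate. As $\tau_i>0$, the curve tends to $\partial K$ in finite time.

Start the curve in a cell with active index $i$. By Lemma~\ref{lem:ray}(c), $y$ is in the relative interior of $F_i$. The curve never meets $\Sigma$: at a first meeting, some $u_i-u_j$ would reach zero from above with positive derivative. Therefore Lemma~\ref{lem:ray}(b) gives
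\[
g\bigl(y+\min(1,|x(s)-y|)\,\nu_i\bigr)\le-u_i(x(s))=-w(x(s))\longrightarrow0.
\]
Hence $x(s)\to y$, and the cell is $D_i$.
\end{proof}

To compare nearly parallel facets, we place the point under consideration at the origin. Let $R_z$ be the linear reflection in $z^\perp$, and put $V(z)=-R_z\nabla g(z)$. Then $\nabla u_j(0)=V(\sigma_j0)$ for every $j$.

\begin{lemma}\label{lem:critical}
The restriction of $e_i(0)\cdot V$ to the level surface of $g$ through $p=\sigma_i0$ has a critical point at $p$.
\end{lemma}
\begin{proof}
For $z$ near $p$, set $\tau=|z|^2/(2z\cdot\nabla g(z))$ and $y=z-\tau\nabla g(z)$. Then $\tau V=y$ and $2y\cdot z=|z|^2$. At $z=p$ we have $\tau=\tau_i(0)$ and $y=y_i(0)$. Differentiate at $p$ along a curve in the level surface. We get $y'\cdot p=(p-y)\cdot z'=0$, so $R_py'=y'$. Consequently
\[
\tau V'=y'-\tau'V=R_p(y'+\tau'\nabla g)=R_p(I-\tau D^2g)z'=(I+\tau D^2u_i(0))R_pz'.
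\]
Thus $\tau\,e_i(0)\cdot V'=\nabla u_i(0)\cdot R_pz'=-\nabla g(p)\cdot z'=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:thin}}
It suffices to verify the hypothesis of Lemma~\ref{lem:crit}. Suppose it fails for polytopes $K_m$ satisfying (a) or (b) with parameters tending to zero. After similarities, we may assume that it fails at the origin, and that a fixed unit vector $\nu_0$ is a point of $\partial K_m$ nearest to the origin. Let $g_m$ be the multiple of the Green's function with $g_m(2\nu_0)=1$; this scaling does not affect the hypothesis. Let $p_m\ne p_m'$ be the mirror images of $0$ in the two active facets $F_i,F_j$, and write $e^m=e_i(0)$. Since $2\nu_0$ is also the mirror image of $0$ in a facet,
\begin{equation}\label{eq:fail}
g_m(p_m)=g_m(p_m')\le1,\qquad e^m\cdot V_m(p_m)\le e^m\cdot V_m(p_m').
\end{equation}
We pass to subsequences freely.

\textit{The limiting body.} The $K_m$ converge locally to a closed convex set $K_\infty\supseteq B(0,1)$ with $\nu_0\in\partial K_\infty$. In case (a), its normals at smooth boundary points are $\pm\nu_0$, so it is a half-space or a slab. In case (b), it is a ball if the radii stay bounded. Otherwise the normals at boundary points in any bounded region tend to $\nu_0$, and $K_\infty$ is a half-space.

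\textit{The limiting potential.} By \eqref{eq:harnack}, the $g_m$ are locally uniformly bounded. Since $K_m$ is convex and contains $B(0,1)$, a cone condition holds uniformly on bounded sets, so the $g_m$ are locally equicontinuous. They converge locally uniformly, and with all derivatives off $K_\infty$, to a function $g_\infty\ge0$ that vanishes on $K_\infty$ and is harmonic outside. In an exterior half-space such a function is a multiple of the distance to the boundary. The two slopes for a slab agree, by \eqref{eq:refl} applied to both faces. Outside a ball, such a function is a multiple of the Green's function. In every case
\[
g_\infty=\phi(\dist(\cdot,K_\infty)),\qquad\phi(1)=1,\quad\phi'>0,\quad\phi''\le0.
\]

\textit{The limiting points.} Let $y=y_i(0)\in F_i$ and $L=|y|$, so that $|p_m|\le2L$. Lemma~\ref{lem:ray}(b) gives $g_m(y+L\nu_i)\le1$. By \eqref{eq:harnack}, $g_m\le C(d,2)$ on $B(0,L)$. If $L\to\infty$, then $K_\infty$ is unbounded and $g_\infty$ is bounded, which is impossible. So $p_m\to p$ for some $p$. The bisector of $0$ and $p$ separates $p$ from $K_\infty$, and $g_\infty(p)\le1$. Hence
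\[
1\ge\dist(p,K_\infty)\ge|p|/2\ge1.
\]
Thus $p=2\nu$, where the unit vector $\nu$ is the point of $K_\infty$ nearest to $p$. Likewise $p_m'\to p'=2\nu'$. In particular $V_\infty(p)=\phi'(1)\nu$ and $V_\infty(p')=\phi'(1)\nu'$.

Near $p$, the level surface $M=\{g_\infty=1\}$ is a sphere or hyperplane of curvature $\kappa\in[0,\frac12]$. The matrix $D^2g_\infty(p)$ has eigenvalue $\phi''(1)\le0$ on $\nu$ and $\kappa\phi'(1)$ on $\nu^\perp$. Since $\tau_i(0)\to1/\phi'(1)$, it follows that $e^m\to c\nu$ with $c>0$.

\textit{The contradiction.} If $\nu\ne\nu'$, then \eqref{eq:fail} gives $1\le\nu\cdot\nu'$, which is false. Suppose $\nu=\nu'$. At arc length $s$ from $p$ along a geodesic of $M$, the position vector has turned through the angle $s/2+o(s)$, and $\nabla g_\infty$ through $\kappa s$. So $V_\infty$ has turned through $(1-\kappa)s+o(s)$, and
\[
\nu\cdot V_\infty=\phi'(1)\bigl(1-\tfrac12(1-\kappa)^2s^2+o(s^2)\bigr).
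\]
Write the surfaces $\{g_m=g_m(p_m)\}$ near $p$ as graphs over $\nu^\perp$. In these coordinates $e^m\cdot V_m\to c\,\nu\cdot V_\infty$ in $C^2$. So for large $m$, the function $e^m\cdot V_m$ is strictly concave on a fixed ball containing the coordinates of $p_m$ and $p_m'$. By Lemma~\ref{lem:critical}, its unique maximum is at $p_m$. This contradicts \eqref{eq:fail}.

Finally, contracting any convex polytope strongly enough in a direction parallel to none of its facets produces a polytope satisfying (a). \qed

\section{Drilling along polar sets}
\subsection{The drilling lemma}
Let $W\subseteq\R^d$ be a bounded convex open set. Let $v$ be a continuous subharmonic function on $\R^d$, and let $h\le v$ be harmonic in $W$.

\begin{definition}
A point $a\in\partial W$ is a \textit{door} if, for some ball $B$ centered at $a$, the set $W\cap B$ is a half-ball, and the function $\hat h$ equal to $h$ in $B\cap W$ and to $v$ in $B\setminus W$ is harmonic in $B$.
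\end{definition}

\begin{lemma}\label{lem:drill}
Suppose that $d\ge3$ and that $v$ is not harmonic in $W$. Given finitely many doors, there are uncountably many subharmonic functions $\tilde v$ on $\R^d$ such that
\begin{enumerate}[(a)]
\item $\tilde v=v$ outside $W$, and $h\le\tilde v\le\max_{\partial W}v$ in $W$;
\item $\tilde v$ is harmonic near each of the given doors;
\item $\tilde v=h$ on a connected dense open subset of $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi$ be the Poisson modification of $v$ in $W$. It is continuous and subharmonic on $\R^d$, harmonic in $W$, and equal to $v$ outside $W$. The function $Q=\Phi-v$ is superharmonic and strictly positive in $W$. Choose $r>0$ so that the balls $B(a,3r)$ about the doors are disjoint and satisfy the definition. Put $A=\partial W\cap\bigcup_a\overline B(a,2r)$.

\textit{Step 1: the doors.} Let $\omega$ be harmonic in $W$, with continuous nonnegative boundary values that are positive at the doors and zero outside $\bigcup_aB(a,r)$. On the half-sphere $W\cap\partial B(a,2r)$, let $t$ denote the distance to the hyperplane bounding the half-ball. There $\omega\le Ct$ by reflection, and $Q\ge ct$ with $c>0$ by Hopf's lemma. By the minimum principle, a small positive multiple $\psi_0$ of $\omega$ satisfies
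\[
\psi_0\le Q\quad\text{in }W\setminus\textstyle\bigcup_a\overline B(a,2r).
\]

\textit{Step 2: a dense polar network.} Let $I_1,I_2,\dots$ be the segments joining pairs of distinct points of a countable dense subset of $W$. Their union $\Gamma$ is connected and dense in $W$. Fix $x_0\in W\setminus\Gamma$. Let $G_m$ be the Green potential in $W$ of length measure on $I_m$. It is positive and superharmonic, harmonic off $I_m$, and tends to zero at $\partial W$. Since $d\ge3$, we have $\int_0^1s^{2-d}\,ds=\infty$, so $G_m=+\infty$ on $I_m$.

Choose a positive multiple $\psi_m$ of $G_m$ so small that $\psi_m(x_0)\le1$ and that $\psi_m\le Q$ on the boundary of a compact neighborhood of $I_m$ in $W$. By the minimum principle, $\psi_m\le Q$ on the rest of $W$ outside that neighborhood.

\textit{Step 3: gluing.} Set all the $\psi_m$, $m\ge0$, equal to zero outside $W$. Near each $b\in\partial W\setminus A$ we have $v\le\Phi-\psi_m\le\Phi$, with equality at $b$. Hence $\Phi-\psi_m$ is subharmonic on $\R^d\setminus A$. For $0<\lambda\le1$, put
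\[
f=\Phi-\lambda\sum_{m\ge0}2^{-m-1}\psi_m,\qquad
\tilde v=\begin{cases}\max(h,f)&\text{in }W,\\ v&\text{outside }W.\end{cases}
\]
The function $f$ is a decreasing limit of convex combinations of $\Phi$ and the $\Phi-\psi_m$. It is finite at $x_0$ and outside $W$, so it is subharmonic on $\R^d\setminus A$.

Clearly $\tilde v$ is subharmonic off $\partial W$. Let $b\in\partial W$. Since $\tilde v\le\Phi$ with equality at $b$, it is upper semicontinuous at $b$. If $b\notin A$, then $\tilde v\ge f$ near $b$, with equality at $b$. If $b\in A$, the same holds with $\hat h$ in place of $f$. Either way the mean value inequality holds at $b$. So $\tilde v$ is subharmonic on $\R^d$, and (a) holds.

\textit{Step 4: conclusion.} As $x\in W$ tends to a door $a$,
\[
\limsup f(x)\le v(a)-\tfrac\lambda2\lim\psi_0(x)<v(a)=\lim h(x).
\]
Thus $\tilde v=\hat h$ near $a$, which proves (b). The set $\{x\in W:f(x)<h(x)\}$ is open, and it contains $\Gamma$ because $f=-\infty$ there. It is therefore dense in $W$ and connected, which proves (c). Finally $\Phi(x_0)>h(x_0)$, so distinct small values of $\lambda$ give distinct values of $\tilde v(x_0)$.
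\end{proof}

\subsection{Proof of Theorem \ref{thm:flat}}
For each supporting hyperplane $H$ of $K$, let $u_H=-g\circ\sigma_H$, where $\sigma_H$ is the reflection in $H$. Set $v=\max_Hu_H$ on $K$ and $v=g$ outside. The family of supporting hyperplanes is compact, so $v$ is continuous. It is an extension by the argument given for $w$. It is negative in $\Omega$ and zero on $\partial K$, so it is not harmonic in $\Omega$.

Take $W=\Omega$ and $h=u_H$, where $H$ contains a $(d-1)$-dimensional face. By Schwarz reflection, a relative interior point $a$ of that face is a door. Each function given by Lemma~\ref{lem:drill} is an extension. It is harmonic outside $K$, near $a$, and on a connected dense open subset of $\Omega$. The union of these three sets is connected and dense, so the Riesz measure is a skeleton. \qed

\section{Skeleton building}
\subsection{Tubes}
Let $K$ be a convex polytope and $d\ge3$.

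\begin{lemma}\label{lem:tubes}
Let $E_1,E_2,\dots$ be the islands, let $i(m)$ be the active index of $E_m$, and let $\varepsilon>0$. There are open right circular cylinders $W_m$, with disjoint closures contained in $\Omega$, such that for $T=\bigcup_m\overline W_m$:
\begin{enumerate}[(a)]
\item the centers of the two ends of $W_m$ are points $a_m\in E_m$ and $b_m\in D_{i(m)}$;
\item the family $\{W_m\}$ is locally finite in $\R^d\setminus Y$;
\item $C\setminus T$ is connected for every cell $C$;
\item $\operatorname{vol}(T)<\varepsilon$ and $\mu_w(T)<\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
The components of a semianalytic set form a locally finite family \cite[Corollary~2.7]{BM}, so the cells are locally finite in $\Omega$. Pick $a_m\in E_m$ and $b_m\in D_{i(m)}$. If there are infinitely many islands, the $a_m$ accumulate only on $Y$. Then $u_{i(m)}(a_m)=w(a_m)\to0$, so $\dist(a_m,F_{i(m)})\to0$. As $F_i\subseteq\overline D_i$, we may in this case choose the $b_m$ with $|a_m-b_m|\to0$.

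We translate the segments $[a_m,b_m]$ slightly, one after another, keeping these properties. For almost every translation, the segment misses $Z$ and the earlier segments, because their projections to $(a_m-b_m)^\perp$ have measure zero. By Sard's theorem we may also make it transversal to every $S_{i,j}$. The segments are now disjoint and locally finite in $\R^d\setminus Y$.

Use coordinates $(s,\xi)\in\R\times\R^{d-1}$ in which the $m$th segment is $[0,\ell]\times\{0\}$, and set
\[
W_m=(0,\ell)\times\{|\xi|<\rho_m\},\qquad
W_m'=(-\rho_m,\ell+\rho_m)\times\{|\xi|<2\rho_m\}.
\]
For sufficiently small $\rho_m$, the $W_m'$ have disjoint closures in $\Omega$, and (b) holds. So does (d), since $\mu_w$ gives zero mass to segments. By Lemma~\ref{lem:walls} and transversality, we may further assume that $\Sigma\cap W_m'$ consists of finitely many disjoint graphs $s=\varphi_l(\xi)$ with values in $(0,\ell)$. These cut $W_m'$ into chambers. Each chamber stays connected when $\overline W_m$ is removed, because the shell $\{\rho_m<|\xi|<2\rho_m\}\subseteq\R^{d-1}$ is connected.

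Join two points of $C\setminus T$ by a path in $C$. Only finitely many of its passages through the sets $W_m'$ meet $T$. Each passage stays in one chamber, which is contained in $C$, and can be rerouted in that chamber to avoid $\overline W_m$. This proves (c).
\end{proof}

\subsection{Non-convex polyhedra}
The next lemma adapts to higher dimensions a planar argument of Gardiner and Pommerenke \cite{GP}; see also \cite{SS}.

\begin{lemma}\label{lem:nonconvex}
A non-convex polyhedron has no electrostatic skeleton.
\end{lemma}
\begin{proof}
Outside a finite union $N$ of affine subspaces of dimension at most $d-3$, each boundary point has a neighborhood in which $K$ is a wedge of some angle $\alpha\in(0,2\pi)$. We first show that some angle exceeds $\pi$. Suppose not, and let $[a,b],[b,c]\subseteq\Omega$. For a generic such triple, the plane through $a,b,c$ misses $N$. The section of $K$ by this plane is closed and locally convex, so its components are convex by the Tietze--Nakajima theorem. Thus $[a,c]\subseteq K$. By taking limits this holds for all such triples, and small translations then give $[a,c]\subseteq\Omega$. Induction along polygonal paths shows that $\Omega$ is convex, a contradiction.

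So we may assume that $\Omega=\{\rho>0,\ |\theta|<\alpha/2\}$ near $0$, with $\alpha>\pi$, in cylindrical coordinates $(\rho,\theta,z)$, $z\in\R^{d-2}$. Fix $\gamma\in(\pi/\alpha,1)$ and a small $r>0$. The function
\[
\beta=\rho^\gamma\cos(\gamma\theta)\,(r^2-|z|^2+d\rho^2)
\]
is subharmonic in $U=\{|\theta|<\pi/(2\gamma),\ 0<\rho<r/\sqrt d,\ |z|<2r\}$. On $\partial U$ it is nonpositive, except on the part $\rho=r/\sqrt d$, which is compact in $\Omega$.

If $\mu_v$ were a skeleton, Lemma~\ref{lem:ext} and the maximum principle would give $v\le-c\beta$ in $U$ for some $c>0$. Also $v\le g\le C|x|$ near $0$, because $K$ contains a ball with $0$ on its boundary. The average of $v$ over $B(0,t)$ would then be at most $Ct-c't^\gamma<0$ for small $t$. This contradicts $v(0)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Convexity is necessary by Lemma~\ref{lem:nonconvex}. The assertions about $\mu_w$ and $\Sigma$ follow from Corollary~\ref{cor:sd} and Lemma~\ref{lem:walls}. It remains to construct a skeleton for a convex polytope $K$.

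Let $d=2$. Corollary~\ref{cor:sd} gives the strict descent condition in $\Pi_i\cap\Pi_j$. By \eqref{eq:refl}, the equality $u_i=u_j$ can hold on the boundary of this set only at $H_i\cap H_j$. If that point is a vertex of $K$, the gradients are undefined there. Otherwise they are nonzero and differ by a nontrivial rotation. So the condition holds, and Huang's theorem, stated in Section~\ref{notation}, supplies a skeleton.

Let $d\ge3$, and take the cylinders of Lemma~\ref{lem:tubes}. The axis of $W_m$ joins two different cells, so it crosses $\Sigma$, and $w$ is not harmonic in $W_m$. Take $h=u_{i(m)}\le w$. The points $a_m,b_m$ are doors, because $w=h$ near them. Lemma~\ref{lem:drill} gives a subharmonic function $v_m$ that equals $w$ outside $W_m$. It is harmonic in small balls about $a_m$ and $b_m$, and on a connected dense open set $O_m\subseteq W_m$.

Put $v=v_m$ in each $W_m$, and $v=w$ elsewhere. By local finiteness, $v$ is subharmonic off $Y$. It is locally bounded, since $\min_iu_i\le v\le0$ in $K$. The closed polar set $Y$ is removable, so we obtain an extension, still denoted by $v$. It is harmonic near every point of the following sets:
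\begin{enumerate}
\item the exterior of $K$ and the relative interiors of the facets;
\item the connected sets $C\setminus T$, where $C$ is a cell;
\item the sets $O_m$ and the small balls about $a_m$ and $b_m$.
\end{enumerate}
Their union is dense in $\R^d$. Each $D_i\setminus T$ is joined to the exterior across $F_i$. Each $O_m$ is joined to $D_{i(m)}\setminus T$ at $b_m$, and to $E_m\setminus T$ at $a_m$. So the union is connected, and $\mu=\mu_v$ is an electrostatic skeleton.

The measures $\mu$ and $\mu_w$ agree outside the closed set $T\cup Y$, and both vanish on $Y$. Since both have mass one, $\mu(T)=\mu_w(T)<\varepsilon$. \qed

\end{document}
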